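\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\restr}{{\upharpoonright}}

\begin{document}

\title{The finite intervals of the Muchnik lattice:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of Terwijn's characterization of the finite intervals
of the Muchnik lattice. No theorem on initial segments of the Turing degrees
is assumed. The one that is needed, Lerman's theorem for finite lattices,
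receives a simpler proof as well.
\end{abstract}

\section{Introduction} \label{intro}

The Muchnik lattice $\M_w$ extends the upper semilattice $\D_T$ of Turing
degrees from single functions to sets of functions.
Terwijn~\cite{Terwijn} determined its finite intervals: a finite distributive
lattice occurs as one exactly when its nonzero join-irreducible elements form
an initial segment of a finite upper semilattice. He also gave an equivalent
condition in terms of forbidden subintervals. Below we reprove this result
(Theorem~\ref{main}). The forbidden lattices are taken as defined in the later
statement of the theorem in Sorbi and Terwijn~\cite{SorbiTerwijn}. With the
definition in the 2006 version of~\cite{Terwijn} one direction is false;
Remark~\ref{wording} gives a counterexample and proves the other direction.

The proof has two parts. The first reduces the problem to one about $\D_T$.
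In~\cite{Terwijn} this takes long case analyses of mass problems, but it takes
a few lines once $\M_w$ is viewed as the lattice of downward closed sets of
Turing degrees. This view is well known, cf.\ Kuyper~\cite[Section~2]{Kuyper}.
Intervals beyond the finite case are studied in the thesis of
Rice~\cite{Rice}, where, as far as we recall, the passage to convex sets of
degrees also appears. We claim no novelty for this part.

The difficulty lies in the second part, the theorem of
Lerman~\cite{Lerman1971} that every finite lattice is isomorphic to an initial
segment of $\D_T$. It is quoted without proof in~\cite{Terwijn}. Some result of
this kind is unavoidable, since by Lemma~\ref{convex} the characterization
itself implies that every finite lattice is isomorphic to an interval
of~$\D_T$. Our contribution is a short proof of Lerman's theorem, given in full
in Section~\ref{segments}.

The classical proof is in Lerman's book~\cite{Lerman}. The closest earlier work
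that we know of consists of the simplifications of Kjos-Hanssen~\cite{KH} and of
Shore and Kjos-Hanssen~\cite{SKH}; see also Shore~\cite{Shore}. These sources
cover infinite lattices too. Already for a finite lattice, however, the method
requires a nested sequence of finite representations with both meet and
homogeneity interpolants, a calculus of uniform trees over that sequence, and
separate diagonalization requirements. We simplify it in three ways.
\begin{itemize}
\item We work in the product of \emph{all} finite representations, so no nested
sequence has to be built. A single gluing argument (Lemma~\ref{ring}), used
once, replaces both kinds of interpolants.
\item Uniform trees and their subtrees are replaced by arbitrary computable
self-embeddings of this product and their compositions. There is no uniformity
to maintain, and one construction gives both totality and splitting
(Lemma~\ref{canonical}).
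\item There are no diagonalization requirements. That the degrees obtained are
correctly ordered follows from the same lemma.
\end{itemize}
The overall strategy remains that of Spector~\cite{Spector} and Lerman. In
particular the use of splittings, Lemma~\ref{compact}, and the choice of a
minimal lattice element without splittings come from their work.
Lemma~\ref{ring} is a variant of the constructions of J\'onsson~\cite{Jonsson}
and Pudl\'ak~\cite{Pudlak}, in which paths are attached to pairs of points.
Expressing homogeneity by chains of images of a single pair is an idea
from~\cite{KH}, where it is traced to Mal'cev.

We end this section with definitions and notation. A \emph{mass problem} is a
set $\A\subseteq\omega^\omega$. Following Muchnik~\cite{Muchnik}, write
$\A\leq_w\B$ if every member of $\B$ computes a member of~$\A$. Identifying
mass problems that reduce to each other gives~$\M_w$.

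For a poset $P$, let $H(P)$ be the lattice of its \emph{initial segments}, that
is, its downward closed subsets, under inclusion. A set $Q\subseteq P$ is
\emph{convex} if $x\leq y\leq z$ and $x,z\in Q$ imply $y\in Q$. Intervals are
always closed intervals $[a,b]$ with $a\leq b$. For a lattice $L$, let $J(L)$ be
the poset of its nonzero join-irreducible elements. The only result that we
quote is the following.

\begin{theorem} {\rm (Birkhoff, cf.\ \cite[Section II.1]{Graetzer})}
\label{Birkhoff}
If $L$ is a finite distributive lattice then $L\cong H(J(L))$. If $P$ is a
finite poset then $J(H(P))$ consists of the sets $\{x:x\leq p\}$ with $p\in P$,
so that $J(H(P))\cong P$.
\end{theorem}

Let $\Phi_0,\Phi_1,\ldots$ list the partial computable functionals. For a finite
string $\sigma$, $\Phi(\sigma)$ is the finite partial function that $\Phi$
computes from $\sigma$ within $|\sigma|$ steps. Both concatenation of strings
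and composition of maps are written by juxtaposition, and $x\restr n$ is the
string of the first $n$ values of~$x$.

\section{Finite initial segments of the Turing degrees} \label{segments}

Throughout this section $K$ is a finite lattice, with greatest element~$1$.

\begin{definition}
A \emph{table} is a finite nonempty set $X$ with equivalence relations
$\equiv_a$, $a\in K$, such that $\equiv_1$ is equality and for all $u,v\in X$
there is an element $d(u,v)\in K$ with
$$
u\equiv_a v \iff a\leq d(u,v) \qquad\text{for all } a\in K.
$$
A map $f$ is a \emph{morphism} if $u\equiv_a v$ always implies
$f(u)\equiv_a f(v)$, and an \emph{embedding} if the converse holds as well.
\end{definition}

For every $a\in K$ there is a table $E_a=\{\alpha,\beta\}$ with
$d(\alpha,\beta)=a$, where $\alpha=\beta$ if $a=1$. A nonempty subset of a table
is a table. So is a finite product of tables, with the relations defined
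coordinatewise; here $d$ is the meet of its values on the coordinates.

It follows that tables can be glued at a point. If $X\cap Y=\{z\}$, give
$X\cup Y$ the equivalence relations generated by those of $X$ and~$Y$. The
result is isomorphic to the subset $(X\times\{z\})\cup(\{z\}\times Y)$ of
$X\times Y$. Hence it is a table in which $X$ and $Y$ are embedded.

\begin{lemma} \label{ring}
Let $W$ and $Z$ be tables, let $s,t\in W$, and put $c=d(s,t)$. There is an
embedding $e$ of $Z$ into a table $Y$ with the following property. Whenever
$p\equiv_c q$ in $Z$, the pair $(e(p),e(q))$ lies in the equivalence relation on
$Y$ generated by the pairs $(h(s),h(t))$, where $h:W\to Y$ is a morphism.
\end{lemma}
\begin{proof}
It is enough to handle one pair $p\equiv_c q$ with $p\neq q$, since the pairs
can then be handled by successive enlargements. In this case $c\neq1$, so
$s\neq t$. Form a ring $Y$ out of $Z$ and three new copies $(W_i,s_i,t_i)$ of
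$(W,s,t)$ by identifying
$$
p=s_1,\qquad t_1=s_2,\qquad t_2=s_3,\qquad t_3=q.
$$
Let $\equiv_a$ on $Y$ be generated by the relations $\equiv_a$ of the four
pieces. Let $Y_i$ be formed in the same way from the three pieces other
than~$W_i$. It results from gluing twice at a point, so it is a table in which
$Z$ is embedded.

The relation $\equiv_a$ of $Y$ restricts to that of~$Y_i$. Indeed, $W_i$ meets
$Y_i$ only in $s_i$ and $t_i$, so all it can contribute is a link between these
two points, and it does so only if $a\leq c$. But then $s_i\equiv_a t_i$ holds
in $Y_i$ already, by going around the ring the other way.

A point of $Y$ is missing from at most one of $Y_1,Y_2,Y_3$, so any two points
lie in a common~$Y_i$. Hence $Y$ is a table and the inclusion of $Z$ is an
embedding. The inclusions of $W_1,W_2,W_3$ are morphisms that link $p$ to~$q$.
\end{proof}

Fix an effective list $X_0,X_1,\ldots$ of tables, each given explicitly on a set
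of the form $\{0,\ldots,k\}$, in which every table occurs infinitely often up to
isomorphism. Put
$$
\Omega=\prod_{n\in\omega}X_n, \qquad \Omega_l=\prod_{n<l}X_n,
$$
with the relations $\equiv_a$ defined coordinatewise. Thus $\Omega$ is a compact
subset of $\omega^\omega$ and each $\Omega_l$ is a table. From now on a
\emph{string} is a member of some $\Omega_l$, and we write $\sigma\rho$ only when
this is again a string.

We will use total computable embeddings of $\Omega$ into itself, called
\emph{computable embeddings} for short. They are closed under composition. Here
is the basic example. Given $\sigma\in\Omega_l$, a computable sequence
$l\leq m_0<m_1<\cdots$, and a computable sequence of embeddings
$e_n:X_n\to X_{m_n}$, define
\begin{equation} \label{spread}
(Sx)(m)=
\begin{cases}
\sigma(m) & \text{if } m<l,\\
e_n(x(n)) & \text{if } m=m_n,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
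Taking the $e_n$ to be isomorphisms, we obtain for every $\sigma$ a computable
embedding all of whose values extend~$\sigma$.

\begin{lemma} \label{canonical}
For every partial computable functional $\Phi$ there is a computable embedding
$T$ such that one of the following holds:
\begin{enumerate}[\rm (i)]
\item $\Phi(Tx)$ is total for no $x\in\Omega$.
\item $\Phi(Tx)$ is total for all $x\in\Omega$, and there is $a\in K$ such that
for all $x,y\in\Omega$ we have $\Phi(Tx)=\Phi(Ty)\iff x\equiv_a y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two strings, or two members of $\Omega$, \emph{split} if on some argument $\Phi$
computes different values from them. An \emph{$a$-splitting} of $\Phi$ is a pair
$x\equiv_a y$ in $\Omega$ that splits. Consider the set of those $a\in K$ such
that $\Phi S$ has no $a$-splitting for some computable embedding~$S$. It
contains~$1$. Take a minimal member $a$, and replace $\Phi$ by the corresponding
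$\Phi S$. Then:
\begin{equation} \label{minimal}
\parbox{0.82\textwidth}{$\Phi$ has no $a$-splitting, but $\Phi S$ has a
$c$-splitting for every $c<a$ and every computable embedding $S$.}
\end{equation}
If there are $\sigma$ and $n$ such that $\Phi(\sigma\rho)(n)$ diverges for all
$\rho$, then (\ref{spread}) gives~(i). So assume:
\begin{equation} \label{dense}
\text{for all $\sigma$ and $n$ there is $\rho$ such that
$\Phi(\sigma\rho)(n)$ converges.}
\end{equation}

For strings of equal length write $\sigma\sim\tau$ if there is no $\rho$ such
that $\sigma\rho$ and $\tau\rho$ split. Clearly $\sigma\sim\tau$ implies
$\sigma\rho\sim\tau\rho$, and by (\ref{minimal}), $\sigma\equiv_a\tau$ implies
$\sigma\sim\tau$. Moreover $\sim$ is an equivalence relation. For transitivity,
suppose that $\sigma\rho$ and $\sigma'\rho$ split on the argument~$n$, and let
$|\tau|=|\sigma|$. By (\ref{dense}) we can lengthen $\rho$ so that
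$\Phi(\tau\rho)(n)$ converges. Then $\tau\rho$ splits with $\sigma\rho$ or
with~$\sigma'\rho$.

An \emph{extension} of a morphism $f$ from a table $X$ to $\Omega_l$ is a
morphism $f':X\to\Omega_m$, $m\geq l$, such that $f'(w)$ extends $f(w)$ for
all~$w$. Appending the same $\rho$ to all values of $f$ gives an example.

\medskip
\emph{Claim. If $f:X\to\Omega_l$ is a morphism and $u\not\equiv_a v$ in $X$, then
$f$ has an extension $f'$ such that $f'(u)$ and $f'(v)$ split.}

\medskip
Suppose not. Then $f'(u)\sim f'(v)$ for every extension $f'$, including $f$
itself. Put $\sigma=f(u)$, and consider any string $\sigma\rho\in\Omega_m$. If
$k:X\to X_m$ is a morphism then $w\mapsto f(w)\rho\,k(w)$ is an extension
of~$f$, so
\begin{equation} \label{first}
\sigma\rho\,k(u)\;\sim\; f(v)\rho\,k(v)\;\sim\;\sigma\rho\,k(v).
\end{equation}
Now let $W=X\times E_a$, $s=(u,\alpha)$ and $t=(v,\beta)$. Then
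$c=d(s,t)=d(u,v)\wedge a$ is strictly below~$a$. For every morphism
$h:W\to X_m$ we have
\begin{equation} \label{second}
\sigma\rho\,h(s)\;\sim\;\sigma\rho\,h(v,\alpha)\;\sim\;\sigma\rho\,h(t),
\end{equation}
first by (\ref{first}) with $k(w)=h(w,\alpha)$, and then because
$(v,\alpha)\equiv_a t$.

Choose $l\leq m_0<m_1<\cdots$ and embeddings $e_n:X_n\to X_{m_n}$ with the
property of Lemma~\ref{ring} for $W,s,t$. They exist because every table occurs
infinitely often, and they can be found computably because the property is
decidable. Since $\sim$ is an equivalence relation, (\ref{second}) gives
\begin{equation} \label{third}
\sigma\rho\,e_n(p)\sim\sigma\rho\,e_n(q)
\qquad\text{whenever } \sigma\rho\in\Omega_{m_n} \text{ and }
p\equiv_c q \text{ in } X_n.
\end{equation}
Define $S$ by (\ref{spread}), and let $x\equiv_c y$ and $m\geq l$. We can change
$(Sx)\restr m$ into $(Sy)\restr m$ one coordinate at a time, each time replacing
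some $e_n(x(n))$ by $e_n(y(n))$. By (\ref{third}) no step changes the
$\sim$-class. So $(Sx)\restr m$ and $(Sy)\restr m$ never split, and $\Phi S$ has
no $c$-splitting. This contradicts (\ref{minimal}) and proves the claim.

\medskip
\emph{Construction of $T$.}
We define embeddings $T_n:\Omega_n\to\Omega_{l_n}$, starting with the identity
on the one-point table~$\Omega_0$. Given $T_n$, take the morphism
$f(\tau)=T_n(\tau\restr n)$ on $\Omega_{n+1}$, and extend it finitely often to
achieve the following.
\begin{enumerate}[(a)]
\item $f$ is an embedding. Pad all values with zeros to a length $m$ such that
$X_m\cong\Omega_{n+1}$, and then append to each $f(\tau)$ the image of $\tau$
under a fixed isomorphism.
\item $\Phi(f(\tau))(n)$ converges for all $\tau$. For each $\tau$ in turn,
apply (\ref{dense}) to $f(\tau)$ and append the resulting $\rho$ to all values.
\item $f(\tau)$ and $f(\tau')$ split whenever $\tau\not\equiv_a\tau'$. Apply the
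claim to each such pair in turn.
\end{enumerate}
What has been achieved persists under further extensions, and each extension can
be found by an effective search. Let $T_{n+1}$ be the result. By (a) we have
$l_{n+1}>l_n$, and $Tx=\bigcup_n T_n(x\restr n)$ is a computable embedding. By
(b), $\Phi(Tx)$ is always total. If $x\equiv_a y$ then $\Phi(Tx)=\Phi(Ty)$
by~(\ref{minimal}). If $x\not\equiv_a y$ then
$x\restr n\not\equiv_a y\restr n$ for some $n\geq1$, so $\Phi(Tx)\neq\Phi(Ty)$
by~(c). Thus (ii) holds.
\end{proof}

\begin{lemma} \label{compact}
Let $F$ and $G$ be computable functionals, total on $\Omega$, such that
$F(x)=F(y)$ implies $G(x)=G(y)$ for all $x,y\in\Omega$. Then $G(x)\leq_T F(x)$
for all $x\in\Omega$.
\end{lemma}
\begin{proof}
Given $n$, use the oracle $F(x)$ to search for $m$ and $k$ such that for every
$\sigma\in\Omega_m$, either $F(\sigma)$ contradicts $F(x)$ or $G(\sigma)(n)=k$.
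For $k=G(x)(n)$ every $y\in\Omega$ begins with a string of one of these two
kinds, so by compactness the search succeeds. Taking $\sigma=x\restr m$ shows
that any $k$ found equals $G(x)(n)$.
\end{proof}

\begin{theorem} {\rm (Lerman \cite{Lerman1971})} \label{Lerman}
Every finite lattice $K$ is isomorphic to an initial segment of~$\D_T$.
\end{theorem}
\begin{proof}
For $x\in\Omega$ and $a\in K$ let $x_a(n)$ be the least member of the
$\equiv_a$-class of $x(n)$ in~$X_n$. Then $x_a=y_a$ if and only if
$x\equiv_a y$. Also $x_1=x$, and if $a\leq b$ then $x_a=(x_b)_a\leq_T x_b$.

Let $S_0$ be the identity, and let $S_{n+1}=S_nT$, where $T$ is given by
Lemma~\ref{canonical} for $\Phi_nS_n$. The ranges of the $S_n$ form a decreasing
sequence of nonempty compact sets, so they have a common member~$g$. We show that
the monotone map $a\mapsto\deg_T(g_a)$ is an isomorphism from $K$ onto
$[\mathbf{0},\deg_T(g)]$.

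\emph{The map is onto.} Suppose that $\Phi_n(g)$ is total, and put $S=S_{n+1}$.
As $g$ is in the range of $S$, case (ii) held at step~$n$. So $\Phi_nS$ is total
on $\Omega$, and for some $a$ we have
$$
\Phi_n(Sx)=\Phi_n(Sy)\iff x\equiv_a y\iff (Sx)_a=(Sy)_a.
$$
Applying Lemma~\ref{compact} in both directions gives $\Phi_n(g)\equiv_T g_a$.

\emph{The map reflects the order.} Suppose that $g_a=\Psi(g_b)$ for a partial
computable functional~$\Psi$. Choose $n$ such that $\Phi_n(x)(k)$ converges
exactly when $\Psi(x_b)(k)$ converges to $x_a(k)$. Then $\Phi_n(g)$ is total, so
as before $\Phi_nS$ is total on $\Omega$, where $S=S_{n+1}$. This says that
$(Sx)_a=\Psi((Sx)_b)$ for all~$x$. Hence $x\equiv_b y$ implies $x\equiv_a y$
throughout $\Omega$, and therefore in every factor of~$\Omega$. One of the
factors is $E_b$, so $a\leq b$.
\end{proof}

\section{The finite intervals of $\M_w$} \label{finite}

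For a mass problem $\A$ let $N(\A)$ be the set of Turing degrees that compute no
member of~$\A$. This is an initial segment of $\D_T$, and $\A\leq_w\B$ if and
only if $N(\A)\subseteq N(\B)$. Every initial segment $U$ arises in this way,
namely from $\A=\{f:\deg_T(f)\notin U\}$. So
\begin{equation} \label{iso}
\M_w\cong H(\D_T).
\end{equation}

\begin{lemma} \label{convex}
Let $P$ be any poset. A finite distributive lattice $L$ is isomorphic to an
interval of $H(P)$ if and only if $J(L)$ is isomorphic to a convex subset
of~$P$.
\end{lemma}
\begin{proof}
If $U\subseteq V$ are initial segments of $P$ then $Q=V-U$ is convex, and
$A\mapsto A-U$ is an isomorphism from $[U,V]$ to $H(Q)$, with inverse
$B\mapsto B\cup U$. Every convex $Q$ has this form: if $V$ is its downward
closure, then $U=V-Q$ is downward closed by convexity. So up to isomorphism the
intervals of $H(P)$ are the lattices $H(Q)$ with $Q$ convex. Finally, if $H(Q)$
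is finite then so is $Q$, so by Theorem~\ref{Birkhoff} we have $L\cong H(Q)$ if
and only if $J(L)\cong Q$.
\end{proof}

\begin{definition} (Terwijn, cf.\ \cite[Section 3]{SorbiTerwijn}) \label{dd}
A finite distributive lattice $L$ is \emph{double diamond-like} if some two
incomparable elements of $J(L)$ have more than one minimal upper bound
in~$J(L)$.
\end{definition}

\noindent
The characterization now follows from Theorem~\ref{Lerman} and
Lemma~\ref{convex}.

\begin{theorem} {\rm (Terwijn \cite{Terwijn})} \label{main}
Let $L$ be a finite distributive lattice. These conditions are equivalent:
\begin{enumerate}
\item Some interval of $\M_w$ is isomorphic to $L$.
\item Some finite upper semilattice has $J(L)$ as an initial segment.
\item No interval of $L$ is double diamond-like.
\item $L$ is not double diamond-like.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1 implies 3.} An interval $L'$ of $L$ is again isomorphic to an interval
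of~$\M_w$. By (\ref{iso}) and Lemma~\ref{convex} we may identify $J(L')$ with a
convex set $Q\subseteq\D_T$. If $x,y\in Q$ have an upper bound $z\in Q$, then
their join in $\D_T$ lies between $x$ and $z$, hence in~$Q$. It is then their
only minimal upper bound in~$Q$.

\emph{3 implies 4.} $L$ is an interval of itself.

\emph{4 implies 2.} Since $J(L)$ is finite, condition 4 says that any two of its
elements with an upper bound in $J(L)$ have a least one. So adding a new top to
$J(L)$ gives an upper semilattice.

\emph{2 implies 1.} Adding a new bottom to the semilattice gives a finite lattice
in which $J(L)$ is convex. By Theorem~\ref{Lerman}, $J(L)$ is therefore
isomorphic to a convex subset of~$\D_T$. Now apply Lemma~\ref{convex}
and~(\ref{iso}).
\end{proof}

\begin{corollary} {\rm (Terwijn \cite{Terwijn})}
A finite distributive lattice $L$ is isomorphic to an interval
$[\mathbf{0},\mathbf{A}]$ of $\M_w$ if and only if it satisfies the conditions
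of Theorem~\ref{main} and its least element is not the meet of two nonzero
elements.
\end{corollary}
\begin{proof}
By (\ref{iso}) these intervals are the lattices $H(V)$ with $V$ an initial
segment of~$\D_T$. The condition on the least element says that $J(L)$ has at
most one minimal element. This holds for every such $V$, so the conditions are
necessary. Conversely, if they hold then $J(L)$ with a new top is a finite
lattice, so by Theorem~\ref{Lerman} $J(L)$ is isomorphic to such a~$V$.
\end{proof}

\begin{remark} \label{wording}
In the 2006 version of \cite{Terwijn}, the role of Definition~\ref{dd} is played
by the following property of~$L$:
\begin{itemize}
\item[$(*)$] $J(L)$ is nonempty and has neither a greatest nor a least element,
and $x\wedge y\neq0$ whenever $x,y\in J(L)$ and $y$ is maximal in $J(L)$.
\end{itemize}
With this reading, conditions 1 and 2 do not imply condition~3. Let $P$ be the
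five-element poset $x_0,x_1<z<y_0,y_1$, in which $x_0,x_1$ are incomparable and
so are $y_0,y_1$. Then $H(P)$ satisfies~$(*)$. But $P$ with a new top is an upper
semilattice, so $H(P)$ satisfies conditions 2 and~1.

The implication from 3 to 2 does hold with this reading. If 2 fails, then by
Theorem~\ref{main} there are incomparable $x_0,x_1\in J(L)$ with distinct
minimal upper bounds $y_0,y_1$. The union $Q$ of the four intervals $[x_i,y_j]$
of $J(L)$ is convex. Its minimal elements are $x_0,x_1$, its maximal elements are
$y_0,y_1$, and each of the former is below each of the latter. So $H(Q)$
satisfies~$(*)$, and by Lemma~\ref{convex} it is isomorphic to an interval of
$H(J(L))\cong L$.
\end{remark}

\end{document}
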